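\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\erf}{erf}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eqd}{\overset{\rm d}{=}}

\title[Superposition and decimation for non-Hermitian matrices]{Superposition, Decimation and Evenness Symmetry in Non-Hermitian Random Matrix Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginibre ensembles, real eigenvalues, decimation, determinantal processes, real zeros}

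\begin{document}

\begin{abstract}
The theorems of Dyson--Gunson and Mehta--Dyson obtain the unitary and symplectic ensembles from the orthogonal one by superposing spectra and deleting every second eigenvalue. A theorem of Bornemann and Forrester does the same for absolute values of eigenvalues. We prove that all three have exact counterparts, at every finite order, for real non-symmetric matrices of elliptic Ginibre, truncated orthogonal or spherical type. Every second real eigenvalue of two independent matrices gives a determinantal process, whose correlations are those of the complex ensemble on the real axis. Every second real eigenvalue of one matrix gives the quaternion ensemble on the real axis. The decimated absolute values are determinantal as well. These results follow from one theorem on random signs with Pfaffian moments, which needs no joint density. It also yields a real analogue of the Peres--Vir\'ag theorem: alternate real zeros of the product of two independent real Gaussian power series are determinantal with the Szeg\H{o} kernel.
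\end{abstract}

\maketitle

\section{Introduction}

We consider three ensembles of real $n\times n$ matrices $X_n$.
\begin{itemize}
\item \emph{Gauss.} The density is proportional to $\exp\bigl(-\Tr(XX^T-\tau X^2)/(2(1-\tau^2))\bigr)$, where $0\le\tau<1$. This is the real elliptic Ginibre ensemble.
\item \emph{Jacobi.} $X_n$ is a corner of a Haar distributed orthogonal matrix of order $n+L$, where $L\ge1$.
\item \emph{Cauchy.} The density is proportional to $\det(1+XX^T)^{-(n+M)/2}$, where $M$ is an integer. In this case every matrix order that occurs is assumed to be at most $M$.
\end{itemize}
We put $\tau=0$ in the last two cases. Let $\cR_n\subset(-\omega,\omega)$ be the set of \emph{real} eigenvalues of $X_n$. Its cardinality is random and has the parity of $n$.

Each ensemble has a complex companion $\cC_n$ and a quaternion companion $\cQ_m$. These are the point processes in the plane with joint densities proportional to
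\begin{equation}\label{eq:planar}
\prod_{j=1}^n W_2(z_j)\prod_{j<k}|z_j-z_k|^2
\quad\text{and}\quad
\prod_{j=1}^m W_4(z_j)|z_j-\bar z_j|^2\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2,
\end{equation}
with the weights of Table~\ref{tab}. For suitable parameters they are the eigenvalues of complex and quaternion matrices of the same type as $X_n$; see \cite{ByF}. In the Jacobi case $\cC_n$ is defined for $L\ge2$ and $\cQ_m$ for $L\ge3$.

\begin{table}[htbp]
\caption{weights and constants; $z=x+iy$, $B_\nu=B(\nu/2,1/2)$, and $\mathrm{He}_k$ is the monic Hermite polynomial for the weight $e^{-x^2/2}$}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cccc}
 & Gauss & Jacobi & Cauchy\\\hline
$\omega$ & $\infty$ & $1$ & $\infty$\\
$w(x)$ & $e^{-x^2/(2(1+\tau))}$ & $(1-x^2)^{L/2-1}$ & $(1+x^2)^{-(M+1)/2}$\\
$\phi(x)$ & $1$ & $1-x^2$ & $1+x^2$\\
$p_k(x)$ & $\tau^{k/2}\mathrm{He}_k(x/\sqrt\tau)$ & $x^k$ & $x^k$\\
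$h_k$ & $\sqrt{2\pi}\,k!$ & $B_L\,k!/(L)_k$ & $B_M/\binom{M-1}{k}$\\
$W_2(z)$ & $e^{-x^2/(1+\tau)-y^2/(1-\tau)}$ & $(1-|z|^2)_+^{L-2}$ & $(1+|z|^2)^{-M-1}$\\
$W_4(z)$ & $W_2(z)$ & $(1-|z|^2)_+^{L-3}$ & $(1+|z|^2)^{-M-2}$\\
$c_2$ & $\sqrt{\pi(1-\tau^2)/2}$ & $\pi/((L-1)B_L)$ & $\pi/(MB_M)$\\
$c_4$ & $\sqrt{2\pi}\,(1-\tau^2)^{3/2}/8$ & $\pi/(4(L-1)(L-2)B_L)$ & $\pi/(4M(M+1)B_M)$\\\hline
\end{tabular}
\end{center}
\end{table}

For a finite set $\mathcal X$ of reals, $\even\mathcal X$ consists of its second, fourth, \dots\ largest elements, $\odd\mathcal X$ of the others, and $|\mathcal X|$ of the absolute values. We write $\rho_k[\mathcal X]$ for the $k$-point correlation function. Processes joined by $\cup$ are always independent. Define
\begin{equation}\label{eq:K}
K_n(x,y)=\sqrt{\phi(x)\phi(y)}\,w(x)w(y)\sum_{k<n}\frac{p_k(x)p_k(y)}{h_k},\qquad
K_n^\pm(x,y)=K_n(x,y)\pm K_n(x,-y).
\end{equation}

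\begin{thm}\label{thm:main}
In each of the three cases the following hold.
\begin{itemize}
\item[(i)] $\even(\cR_n\cup\cR_{n+1})$ is a determinantal process with kernel $K_n$. At real points,
\[
\rho_k[\even(\cR_n\cup\cR_{n+1})](x_1,\dots,x_k)=\prod_{j=1}^k c_2\phi(x_j)\cdot\rho_k[\cC_n](x_1,\dots,x_k).
\]
\item[(ii)] $\even\cR_{2m+1}$ is a Pfaffian process, and
\[
\rho_k[\even\cR_{2m+1}](x_1,\dots,x_k)=\prod_{j=1}^k c_4\phi(x_j)^3\cdot
\lim_{y_1,\dots,y_k\to0}\frac{\rho_k[\cQ_m](x_1+iy_1,\dots,x_k+iy_k)}{y_1^2\cdots y_k^2}.
\]
\item[(iii)] $\even|\cR_n|$ is a determinantal process on $(0,\omega)$. Its kernel is $K_n^+$ if $n$ is even and $K_n^-$ if $n$ is odd.
\end{itemize}
\end{thm}

Thus the real ensembles determine, by superposition and decimation, the correlations of the complex and quaternion ensembles along the real axis. Combining (i) and (iii) gives an identity between real ensembles alone.

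\begin{cor}\label{cor:main}
$\ \bigl|\even(\cR_n\cup\cR_{n+1})\bigr|\ \eqd\ \even|\cR_n|\,\cup\,\even|\cR_{n+1}|$.
\end{cor}

As $\tau\to1$ the Gauss ensemble tends to the GOE. Theorem~\ref{thm:main} then becomes the Gaussian case of the Hermitian theorems \eqref{eq:FR} and \eqref{eq:BF} below.

The phenomenon is not confined to matrices. Peres and Vir\'ag \cite{PV} proved that the zeros of a power series with i.i.d.\ complex Gaussian coefficients are determinantal, with the Bergman kernel. For real coefficients the real zeros are Pfaffian \cite{MS}. Decimation makes them determinantal again.

\begin{thm}\label{thm:zeros}
Let $f$ and $g$ be independent power series with i.i.d.\ real standard Gaussian coefficients. The zeros of $fg$ in $(-1,1)$ at which $(fg)'<0$ form a determinantal process with the Szeg\H{o} kernel
\[
\frac{1}{\pi(1-xy)}.
\]
Number the absolute values of the real zeros of $f$ in increasing order. Those with odd numbers and those with even numbers form determinantal processes on $(0,1)$, with respective kernels
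\[
\frac{2}{\pi(1-x^2y^2)}\qquad\text{and}\qquad\frac{2xy}{\pi(1-x^2y^2)}.
\]
\end{thm}

The paper is organized in this way. Section~\ref{sec:known} reviews earlier work. Section~\ref{sec:sign} proves the general result, Theorem~\ref{thm:sign}: the three inter-relations hold for the jumps of any random sign with Pfaffian moments. Section~\ref{sec:char} shows that the sign of $\det(x-X_n)$ is of this kind, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Consequences for gap probabilities are drawn in Section~\ref{sec:gap}. Section~\ref{sec:circ} treats the circular case, Gaussian power series and annihilating Brownian motions.

\section{Inter-relations in earlier work}\label{sec:known}

\subsection{Hermitian and circular ensembles}
Let $\alt$ select one of the two classes of alternate points by a fair coin. Dyson \cite{Dy} conjectured, and Gunson \cite{Gu} proved, that $\alt(\mathrm{COE}_n\cup\mathrm{COE}_n)\eqd\mathrm{CUE}_n$. Mehta and Dyson \cite{MD} proved that $\alt\mathrm{COE}_{2m}\eqd\mathrm{CSE}_m$. For a classical weight $w$ on the line, with its associated polynomial $\phi$ of degree at most two, Forrester and Rains \cite{FR} showed that
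\begin{equation}\label{eq:FR}
\even(\mathrm{OE}_n(w)\cup\mathrm{OE}_{n+1}(w))\eqd\mathrm{UE}_n(\phi w^2),\qquad
\even\mathrm{OE}_{2m+1}(w)\eqd\mathrm{SE}_m(\phi^2w^2).
\end{equation}
Evenness symmetry was introduced by Rains \cite{Ra} and Forrester \cite{F06}. For even classical weights, Bornemann and Forrester \cite{BF}, extending the Gaussian case of Bornemann and La Croix \cite{BLC}, proved
\begin{equation}\label{eq:BF}
\even|\mathrm{OE}_{2m+\mu}(w)|\eqd\mathrm{chUE}_m(x^{2\mu}\phi w^2)\qquad(\mu=0,1).
\end{equation}
A recent survey is \cite{F24}. The standard proofs integrate the unwanted eigenvalues out of the joint density. That method does not directly apply to $\cR_n$, whose points are random in number and interact with the non-real eigenvalues.

\subsection{Real eigenvalues and real zeros}
The Pfaffian structure of the real ensembles is due to several authors, among them \cite{Si,FN,BS,KSZ,FM}. Their formulas show that the scalar part of the Pfaffian kernel is $K_{n-1}$ plus a term of rank one, up to conjugation. In the Hermitian case this goes back to Adler, Forrester, Nagao and van Moerbeke \cite{AFNM}, whose algebra we follow in Section~\ref{sec:proof}.

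For a \emph{single interval}, gap probabilities of such processes have been reduced to Fredholm determinants of scalar kernels \cite{DZ,PS,BB,FTZ}. Dornic \cite{Do} pointed out the analogy with Gaudin's formula for the GOE. These reductions are the closest earlier results. We are not aware of an earlier identity for the decimated processes themselves, or of one linking the three non-Hermitian classes.

Our method uses two known ideas. The first is to study such processes through Pfaffian moments of signs, as was done by Tribe and Zaboronski \cite{TZ,TZ2} and by Matsumoto and Shirai \cite{MS}. The second is that two independent copies square a Pfaffian into a determinant, as in the bosonization of the Ising model \cite{Du}.

\section{Pfaffian sign fields}\label{sec:sign}

A \emph{sign field} on an open interval is a random right-continuous function $\sigma$ with values $\pm1$ and a locally finite set of jumps. Let $\down\sigma$ be the set of its jumps from $+1$ to $-1$. We write $(f\otimes g)(x,y)=f(x)g(y)$ and $f\wedge g=f\otimes g-g\otimes f$. For a skew matrix $A$ of odd order, $\Pf[A,a]$ is the Pfaffian of $A$ bordered by a last column $a$ and a last row $-a^T$.

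Call $\sigma$ \emph{Pfaffian with data $(I,a)$} if $I$ is a smooth antisymmetric kernel, $a$ is a smooth function, and for all $x_1<\dots<x_k$
\begin{equation}\label{eq:pfdef}
\E\,\sigma(x_1)\cdots\sigma(x_k)=
\begin{cases}\Pf A,&k\text{ even},\\ \Pf[A,(a(x_i))],&k\text{ odd},\end{cases}
\qquad A_{ij}=\sgn(x_j-x_i)+I(x_i,x_j).
\end{equation}
Since $\PP(\sigma(x)\ne\sigma(y))=-I(x,y)/2$ for $x<y$, a given point is almost surely not a jump. Put
\[
S(x,y)=-\tfrac12\,\partial_yI(x,y).
\]

A finite set $\mathcal X$ is the jump set of $\sigma(x)=(-1)^{\#\{\lambda\in\mathcal X:\lambda>x\}}$, and then $\down\sigma=\even\mathcal X$. Multiplying a Pfaffian field by an independent fair sign changes its data to $(I,0)$. The downward jumps are then $\alt\mathcal X$.

\begin{thm}\label{thm:sign}
\begin{itemize}
\item[(a)] Let $\sigma_1,\sigma_2$ be independent Pfaffian fields with $I_2-I_1=a_2\wedge a_1$. This holds in particular if they have the same data. Then $\down(\sigma_1\sigma_2)$ is determinantal with kernel $S_1-\frac12a_2\otimes a_1'$.
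\item[(b)] Let $\sigma$ be Pfaffian on $(-\omega,\omega)$ with $I(-x,-y)=-I(x,y)$. Number the absolute values of its jumps in increasing order. Those with odd numbers are determinantal with kernel $S(x,y)+S(x,-y)$. Those with even numbers are determinantal with kernel $S(x,y)-S(x,-y)$.
\item[(c)] Let $\sigma$ be Pfaffian and put $T=\frac14(a\wedge1-I)$. Then $\rho_k[\down\sigma]=\Pf_k[T]$, where
\[
\Pf_k[T](x_1,\dots,x_k)=\Pf\left[\begin{pmatrix}T&\partial_2T\\ \partial_1T&\partial_1\partial_2T\end{pmatrix}(x_i,x_j)\right]_{i,j=1}^k .
\]
\end{itemize}
\end{thm}

The proof uses two lemmas. In both, $x_i^*=x_i+\varepsilon_i$.

\begin{lemma}\label{lem:count}
Let $\eta$ be a sign field with no fixed jumps. Suppose that, as $\varepsilon_1,\dots,\varepsilon_k\downarrow0$,
\[
\PP\bigl(\eta(x_i)=1,\ \eta(x_i^*)=-1\text{ for all }i\bigr)=\bigl(\rho_k(x_1,\dots,x_k)+o(1)\bigr)\,\varepsilon_1\cdots\varepsilon_k ,
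\]
with $\rho_k$ continuous, uniformly on products of disjoint compact intervals. Then $\rho_k=\rho_k[\down\eta]$.
\end{lemma}

\begin{proof}
Take $k$ disjoint compact intervals and divide each into $2^r$ equal cells. In each interval count the cells at whose endpoints $\eta$ reads $(+1,-1)$. This count is non-decreasing in $r$. Almost surely it is eventually the number of downward jumps in the interval. By monotone convergence, the expected product of the $k$ limiting counts is the limit of Riemann sums for $\int\rho_k$. For a simple point process these expectations determine the correlation function.
\end{proof}

\begin{lemma}\label{lem:det}
Suppose that a sign field satisfies
\[
\E\,\eta(x_1)\cdots\eta(x_k)=\det[\sgn(x_j-x_i)+b(x_i,x_j)]_{i,j=1}^k
\]
for all $k$ and all distinct points, with $b$ smooth. Then $\down\eta$ is determinantal with kernel $-\frac12(\partial_2b)(x,y)$, and $\down(-\eta)$ is determinantal with kernel $\frac12(\partial_1b)(y,x)$.
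\end{lemma}

\begin{proof}
The case $k=2$ gives $\E\,\eta(x)\eta(y)\to1$ as $x,y$ approach a common point, so there are no fixed jumps. Let $B$ be the matrix of $\sgn(y-x)+b(x,y)$ at the points $x_1,x_1^*,\dots,x_k,x_k^*$, and let $\Lambda=\operatorname{diag}(1,-1,\dots,1,-1)$. Expanding in principal minors, the probability in Lemma~\ref{lem:count} equals
\[
(-\tfrac14)^k\,\E\prod_i(\eta(x_i)+1)(\eta(x_i^*)-1)=(-\tfrac14)^k\det(B+\Lambda).
\]
Consider the matrix $B+\Lambda$ with the contribution of $b$ removed. Its columns $x_i$ and $x_i^*$ are equal. Its row $x_i$ minus its row $x_i^*$ is $2$ in these two columns and $0$ elsewhere.

Now, in $B+\Lambda$, subtract column $x_i$ from column $x_i^*$ and divide the result by $\varepsilon_i$. Then subtract row $x_i^*$ from row $x_i$. With the unstarred indices listed first, the new matrix tends uniformly to
\[
\begin{pmatrix}2\cdot1_k&0\\ *&[\partial_2b(x_i,x_j)]\end{pmatrix}.
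\]
Lemma~\ref{lem:count} gives the first claim. For the second, note that $-\eta$ satisfies the hypothesis with $-b(y,x)$ in place of $b(x,y)$.
\end{proof}

We also need a summation formula. Let $\Sigma$ be the skew matrix with all entries above the diagonal equal to $1$. All its principal Pfaffians equal $1$. The expansion of the Pfaffian of a sum \cite[Lemma~4.2]{St} therefore gives, for every skew matrix $\Gamma$ of even order,
\begin{equation}\label{eq:sum}
\Pf(\Sigma-\Gamma)=\sum_{|U|\text{ even}}(-1)^{\sum_{i\in U}i}\,\Pf\Gamma_U .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(a) At $k$ given points, regard $a_1,a_2$ as vectors. Then $A_2=A_1+a_2a_1^T-a_1a_2^T$. We claim that
\begin{equation}\label{eq:cayley}
\det(A_1+a_2a_1^T)=\begin{cases}\Pf A_1\,\Pf A_2,&k\text{ even},\\ \Pf[A_1,a_1]\,\Pf[A_2,a_2],&k\text{ odd},\end{cases}
\end{equation}
which is a form of Cayley's identity.

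For even $k$ we may assume $A_1$ invertible. With $t=a_1^TA_1^{-1}a_2$, the left side is $(1+t)\det A_1$, and $\det A_2=(1+t)^2\det A_1$. Hence $\Pf A_2=(1+t)\Pf A_1$, the sign being fixed by $a_2=0$.

For odd $k$ we have $\det A_1=0$, and the adjugate of $A_1$ is $\pi\pi^T$, where $\Pf[A_1,a]=\pi^Ta$. So the left side is $\Pf[A_1,a_1]\Pf[A_1,a_2]$. Adding multiples of the border to the other rows and columns shows that $\Pf[A_1,a_2]=\Pf[A_2,a_2]$.

By \eqref{eq:cayley} and independence, $\eta=\sigma_1\sigma_2$ satisfies Lemma~\ref{lem:det} with $b=I_1+a_2\otimes a_1$.

(b) Put $\eta(x)=\sigma(x)\sigma(-x)$ for $x>0$, modified to be right-continuous. Arrange the points as $-x_1,x_1,\dots,-x_k,x_k$, which is an even permutation of their increasing order. Let
\[
P_{ij}=\sgn(x_j-x_i)+I(x_i,x_j),\qquad Q_{ij}=1+I(-x_i,x_j).
\]
Then $P$ is skew and $Q$ is symmetric. The $(i,j)$ block of the matrix in \eqref{eq:pfdef} is the middle factor in
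\[
\begin{pmatrix}1&1\\-\frac12&\frac12\end{pmatrix}
\begin{pmatrix}-P_{ij}&Q_{ij}\\-Q_{ij}&P_{ij}\end{pmatrix}
\begin{pmatrix}1&-\frac12\\1&\frac12\end{pmatrix}
=\begin{pmatrix}0&P_{ij}+Q_{ij}\\P_{ij}-Q_{ij}&0\end{pmatrix}.
\]
The outer factors have determinant $1$, so $\E\prod\eta(x_i)=\det(P+Q)$. Lemma~\ref{lem:det} applies with $b(x,y)=1+I(x,y)+I(-x,y)$. Since $S(-x,y)=S(x,-y)$, the two kernels are $S(x,y)\pm S(x,-y)$. As $\eta(0+)=1$, the downward jumps of $\eta$ are those with odd numbers.

It remains to exclude that $\sigma$ jumps at both $x$ and $-x$. For two separated cells with endpoints labelled $1,2$ and $3,4$, the probability that $\sigma$ changes sign across both is
\[
\tfrac14\bigl((1-A_{12})(1-A_{34})+A_{14}A_{23}-A_{13}A_{24}\bigr)=O(\varepsilon^2),
\]
where $\varepsilon$ is the cell length. A compact subset of $(0,\omega)$ gives only $O(1/\varepsilon)$ mirror pairs of cells. Hence such a coincidence has probability zero.

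(c) Let $z_1<\dots<z_{2k}$. Apply \eqref{eq:sum} to the matrix $\Gamma$ obtained by bordering $A$ first with $(a(z_i))$ and then with zeros. By \eqref{eq:pfdef}, the right side is $\E\prod_i(1+(-1)^{i+1}\sigma(z_i))$.

In $\Sigma-\Gamma$, row $i\le 2k$ ends with $(1-a(z_i),1)$, and the last $2\times2$ block has Pfaffian $1$. The Schur complement of that block has entries $a(z_i)-a(z_j)-I(z_i,z_j)$. Therefore
\[
\PP\bigl(\sigma(z_i)=(-1)^{i+1}\text{ for all }i\bigr)=\Pf[T(z_i,z_j)].
\]
Take $(z_i)=(x_1,x_1^*,\dots,x_k,x_k^*)$. Subtract row and column $x_i$ from row and column $x_i^*$, and apply Lemma~\ref{lem:count}.
\end{proof}

\section{The sign of the characteristic polynomial}\label{sec:char}

\subsection{The Pfaffian formula}
Put
\[
u_k=\phi wp_k,\qquad v_k=\frac{wp_k}{h_k},\qquad Dp_k=-\frac{u_k'}{w},\qquad \gamma_k=\frac{(k+1)h_k}{1+\tau},\qquad\gamma_{-1}=0.
\]
In the Gauss case $p_k'=kp_{k-1}$ and $xp_k=p_{k+1}+\tau kp_{k-1}$. From this and Table~\ref{tab}, one checks in each case that
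\begin{equation}\label{eq:tri}
u_k'=\gamma_{k-1}v_{k-1}-\gamma_kv_{k+1}.
\end{equation}
In the Cauchy case this holds for $k\le M-1$, with $v_M=0$. Moreover $u_k(\pm\omega)=0$, except for $k=M-1$ in the Cauchy case.

For even $k$ let $V_k(x)=\int_0^xv_k$ and $\theta_k=V_k(\omega)$. Integrating \eqref{eq:tri} gives, for $k\le M-3$ in the Cauchy case,
\begin{equation}\label{eq:V}
u_{k+1}=\gamma_kV_k-\gamma_{k+1}V_{k+2},\qquad \gamma_k\theta_k=\gamma_{k+1}\theta_{k+2}.
\end{equation}
In particular $\theta_k>0$.

For a bounded function $f$, define a skew form on polynomials by
\[
R_f(p,q)=\iint\sgn(t-s)\,f(s)f(t)\,w(s)w(t)\,p(s)q(t)\,ds\,dt .
\]
The next proposition collects the facts that we use about the real ensembles.

\begin{prop}\label{prop:input}
There is a skew form $\Omega$ on polynomials, independent of $n$ and restricted to degrees below $M$ in the Cauchy case, with the following properties.
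\begin{itemize}
\item[(a)] For even $n$,
\[
\E\prod_{\lambda\in\cR_n}f(\lambda)=\frac{\Pf(\Omega+R_f-R_1)}{\Pf\Omega},
\]
where the forms are restricted to degrees below $n$. For odd $n$ the same holds with the two matrices bordered by $\int fwp$ and $\int wp$, respectively.
\item[(b)] $\Omega$ vanishes on two polynomials of the same parity. For even $j$ and $k$, $\Omega(p_j,Dp_k)=2h_k\delta_{jk}$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is Sinclair's formula \cite{Si}. It holds whenever the eigenvalue density is the modulus of the Vandermonde determinant times a weight $w$ for each real eigenvalue and a further weight for each conjugate pair. The form $\Omega$ is $R_1$ plus an integral over conjugate pairs.

In the Gauss case the density and part (b) are in \cite[\S2 and Thm.~1]{FN}. In the Jacobi case they are in \cite{KSZ} and \cite[\S\S2--3]{FIK}. The last reference multiplies $w$ by $(L/2B_L)^{1/2}$, and both \cite{FN} and \cite{FIK} use the monic multiple of $Dp_k$.

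We give the argument in the Cauchy case. Let $X$ be block triangular, with diagonal blocks $X_{(1)},X_{(2)}$ of orders $n_1,n_2$ and off-diagonal block $Y$. Substitute
\[
Y=(1+X_{(1)}X_{(1)}^T)^{1/2}\,Y'\,(1+X_{(2)}^TX_{(2)})^{1/2}.
\]
This shows that the integral of the density over $Y$ is proportional to $\prod_i\det(1+X_{(i)}X_{(i)}^T)^{-(n_i+M)/2}$. The real Schur decomposition then gives an eigenvalue density of the required form, with the stated $w$.

For even $k$, monic skew-orthogonal polynomials of degrees $k$ and $k+1$ are $\E\det(x-X_k)$ and $\E[(x+\Tr X_k)\det(x-X_k)]$; see \cite{AKP,F13}. We have $X_k\eqd(G^TG)^{-1/2}G'$, with independent standard Gaussian matrices $G$ and $G'$ of sizes $M\times k$ and $k\times k$. The law of $X_k$ is unchanged by changing the signs of rows. So the two polynomials are $x^k$ and $x^{k+1}-kx^{k-1}/(M-k-1)$, and the second is $Dp_k/(M-k-1)$.

In particular $\Omega(x^i,x^j)=0$ when $i$ is even and $j<i$. Inserting $\det X_k^2$ into the average shifts all exponents in $\Pf[\Omega(x^i,x^j)]$ by two. Hence
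\[
\frac{\Omega(x^k,x^{k+1})}{\Omega(1,x)}=\E\det X_k^2=\frac{k!}{(M-2)\cdots(M-k-1)}.
\]
Finally, the $2\times2$ matrices with real eigenvalues $s<t$ have volume element $(t-s)\,ds\,dt\,dy\,d\vartheta$, where $y$ is the off-diagonal entry of the Schur form and $0\le\vartheta<\pi$. Integrating the density over $y$ gives $B_{M+1}w(s)w(t)$. Therefore
\[
\Omega(1,x)=\frac1{\pi B_{M+1}}\int_{\mathbb R^{2\times2}}\det(1+XX^T)^{-(M+2)/2}\,dX=\frac{4\pi}{M(M-1)B_{M+1}}=\frac{2B_M}{M-1}.
\]
These formulas give (b).
\end{proof}

\subsection{The data of the sign field}
Let $\sigma_n(x)=\sgn\det(x-X_n)$, taken right-continuous. This is the sign field of $\cR_n$.

\begin{lemma}\label{lem:data}
The field $\sigma_n$ is Pfaffian. With sums over even $k<2m$, its data are
\begin{align*}
I_{2m}&=2\sum V_k\wedge u_k,& a_{2m}&=1-2\sum\theta_ku_k,\\
I_{2m+1}&=I_{2m}+a_{2m+1}\wedge a_{2m},& a_{2m+1}&=V_{2m}/\theta_{2m}.
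\end{align*}
For every $n$ we have $I_{n+1}-I_n=a_{n+1}\wedge a_n$.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_{2r}\le\omega$. Allowing $x_{2r}=\omega$, where $\sigma_n=1$, covers the odd moments. Then $\prod_i\sigma_n(x_i)=\prod_{\lambda\in\cR_n}f(\lambda)$ with $f(t)=\prod_i\sgn(x_i-t)$.

Put $e_i(t)=\sgn(t-x_i)$. For $s<t$, both different from the $x_i$, we claim that
\begin{equation}\label{eq:signs}
f(s)f(t)-1=\sum_{i<j}(-1)^{i+j}(e_i\wedge e_j)(s,t).
\end{equation}
Indeed, $(e_i\wedge e_j)(s,t)$ is $2$ if exactly one of $x_i,x_j$ lies in $(s,t)$, and is $0$ otherwise. Let $d=\sum_{s<x_i<t}(-1)^i$. The sum of $(-1)^i$ over the other indices is $-d$, so the right side is $-2d^2$. This is $-2$ if $(s,t)$ contains an odd number of the $x_i$, and $0$ otherwise, as claimed.

Define $\ell_x(p)=\int\sgn(t-x)w(t)p(t)\,dt$. By \eqref{eq:signs},
\[
R_f-R_1=\sum_{i<j}(-1)^{i+j}\,\ell_{x_i}\wedge\ell_{x_j}.
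\]
For odd $n$, adjoin to the measures $wp\,dt$ a unit mass $\delta$ placed to the right of $\omega$. This produces the borders in Proposition~\ref{prop:input}(a). The last identity persists, with $\ell_x(\delta)=1$ and $\Omega(p,\delta)=\int wp$.

Choose a basis made of mutually $\Omega$-orthogonal pairs $(q,q')$, and set
\begin{equation}\label{eq:I}
I(x,y)=-\sum_{(q,q')}\frac{\ell_x(q)\ell_y(q')-\ell_y(q)\ell_x(q')}{\Omega(q,q')}.
\end{equation}
We expand the Pfaffian in the exterior algebra. For a skew matrix $C$ and $\Gamma_{ij}=-I(x_i,x_j)$, Wick's rule gives
\[
\frac{\Pf\bigl(\Omega+\sum_{i<j}C_{ij}\,\ell_{x_i}\wedge\ell_{x_j}\bigr)}{\Pf\Omega}=\sum_{|U|\text{ even}}\Pf C_U\,\Pf\Gamma_U .
\]
In our case $\Pf C_U=(-1)^{\sum_{i\in U}i}$, so by \eqref{eq:sum} the right side is $\Pf(\Sigma-\Gamma)$. This is \eqref{eq:pfdef}, with $a=1+I(\cdot,\omega)$.

For $n=2m$ take the pairs $(p_k,Dp_k)$ with $k<2m$ even. Since $\ell_x(p_k)=-2h_kV_k(x)$ and $\ell_x(Dp_k)=2u_k(x)$, formula \eqref{eq:I} gives $I_{2m}$ and $a_{2m}$.

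For $n=2m+1$ add the pair $(p_{2m},\delta')$, where $\delta'=\delta-\sum\theta_kDp_k$. It is orthogonal to the other pairs by Proposition~\ref{prop:input}(b). Also $\Omega(p_{2m},\delta')=2h_{2m}\theta_{2m}$ and $\ell_x(\delta')=a_{2m}(x)$. This gives $I_{2m+1}$ and $a_{2m+1}$.

The last assertion is now clear for even $n$. For $n=2m+1$ it follows from
\[
I_{2m+2}-I_{2m}=2V_{2m}\wedge u_{2m}=a_{2m+1}\wedge(a_{2m}-a_{2m+2}).\qedhere
\]
\end{proof}

\section{Superposing and decimating the real eigenvalues}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Put $\tilde K_n=\sum_{k<n}u_k\otimes v_k$. Then $\tilde K_n(x,y)=\sqrt{\phi(x)/\phi(y)}\,K_n(x,y)$, so the two kernels define the same process.

Let $N\ge2$ be even. By \eqref{eq:tri}, for any numbers $g_k$,
\[
-\sum_{k<N\text{ even}}g_ku_k'=\sum_{l<N-1\text{ odd}}(\gamma_{l-1}g_{l-1}-\gamma_lg_{l+1})v_l+\gamma_{N-2}g_{N-2}v_{N-1}.
\]
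Take $g_k=V_k(x)$ and then $g_k=\theta_k$. With \eqref{eq:V} and Lemma~\ref{lem:data}, this gives
\begin{equation}\label{eq:Seven}
S_N=\tilde K_{N-1}+\gamma_{N-2}\,V_{N-2}\otimes v_{N-1},\qquad a_N'=2\gamma_{N-2}\theta_{N-2}\,v_{N-1}.
\end{equation}

\subsection{Two matrices}
Let $N$ be the even one of $n,n+1$, and let $N^*$ be the odd one. The two spectra are almost surely disjoint, so $\even(\cR_n\cup\cR_{n+1})=\down(\sigma_N\sigma_{N^*})$. The hypothesis of Theorem~\ref{thm:sign}(a) is symmetric in the two fields, and it holds by Lemma~\ref{lem:data}. The kernel is therefore
\begin{equation}\label{eq:sup}
S_N-\tfrac12a_{N^*}\otimes a_N'=\tilde K_{N-1}+\gamma_{N-2}\bigl(V_{N-2}-\theta_{N-2}a_{N^*}\bigr)\otimes v_{N-1}.
\end{equation}
If $N^*=N-1$, the last term vanishes. If $N^*=N+1$, it equals $u_{N-1}\otimes v_{N-1}$ by \eqref{eq:V}. In both cases the kernel is $\tilde K_n$.

The $p_k$ are orthogonal in the plane with respect to $W_2$, with squared norms $c_2h_k$. In the Gauss case this is the classical relation $\int W_2\,p_j\overline{p_k}\,d^2z=\pi\sqrt{1-\tau^2}\,k!\,\delta_{jk}$; see \cite{FN}. In the other cases it is a beta integral. Hence $\cC_n$ is determinantal with kernel
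\[
\sqrt{W_2(z)W_2(z')}\sum_{k<n}\frac{p_k(z)\overline{p_k(z')}}{c_2h_k}.
\]
On the real axis $W_2=w^2$, and (i) follows.

\subsection{Absolute values}
The ensembles are invariant under $X\mapsto-X$, so Theorem~\ref{thm:sign}(b) applies. If $n$ is even, then $\cR_n$ has an even number of points, and $\even|\cR_n|$ consists of those with odd numbers counted from the origin. The last term of $S_n$ in \eqref{eq:Seven} is odd in $y$. It drops out of $S_n(x,y)+S_n(x,-y)$, which leaves $K_n^+$ up to conjugation.

If $n=2m+1$, then $\even|\cR_n|$ consists of the points with even numbers counted from the origin. By Lemma~\ref{lem:data} and \eqref{eq:sup},
\begin{equation}\label{eq:Sodd}
S_{2m+1}=\tilde K_{2m}+\frac{a_{2m}\otimes v_{2m}}{2\theta_{2m}}.
\end{equation}
The last term is even in $y$. It drops out of $S_n(x,y)-S_n(x,-y)$, which leaves $K_n^-$ up to conjugation. This proves (iii).

\begin{proof}[Proof of Corollary~\ref{cor:main}]
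For an even function $g$, the operator $gK_n$ preserves even and odd functions. So $\det(1+gK_n)$ is the product of $\det(1+gK_n^+)$ and $\det(1+gK_n^-)$, both taken on $(0,\omega)$. Moreover $K_{n+1}^-=K_n^-$ for even $n$, and $K_{n+1}^+=K_n^+$ for odd $n$. Now use (i) and (iii).
\end{proof}

\subsection{One matrix}
By Theorem~\ref{thm:sign}(c) and Lemma~\ref{lem:data}, $\rho_k[\even\cR_{2m+1}]=\Pf_k[T]$ with
\[
T=\tfrac12\sum_{j<2m\text{ even}}u_j\wedge(V_j-\theta_ja_{2m+1}).
\]
By \eqref{eq:V} we have $V_l/\theta_l-V_{l+2}/\theta_{l+2}=u_{l+1}/(\gamma_l\theta_l)$. Summing over $l=j,j+2,\dots,2m-2$ gives $T=\frac12(\phi w\otimes\phi w)\,\kappa$, where
\[
\kappa=\sum_{l<2m\text{ even}}\frac{q_l\wedge p_{l+1}}{\gamma_l},\qquad q_l=\sum_{j\le l\text{ even}}\frac{\theta_j}{\theta_l}\,p_j .
\]
Row and column operations remove the prefactor, and we obtain
\begin{equation}\label{eq:evenPf}
\rho_k[\even\cR_{2m+1}]=\prod_{j=1}^k\tfrac12\phi(x_j)^2w(x_j)^2\cdot\Pf_k[\kappa].
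\end{equation}

The quaternion ensemble is governed by the skew form
\[
G(p,q)=\int W_4(z)(z-\bar z)\bigl(p(z)q(\bar z)-p(\bar z)q(z)\bigr)\,d^2z .
\]
Suppose that mutually $G$-orthogonal pairs $(q,q')$ form a basis of the polynomials of degree below $2m$, and put $\kappa_G=\sum q\wedge q'/G(q,q')$. Then, by \cite{Ka,AEP},
\begin{equation}\label{eq:quat}
\rho_k[\cQ_m](z_1,\dots,z_k)=\prod_{j=1}^kW_4(z_j)(z_j-\bar z_j)\cdot\Pf[\kappa_G(\zeta_a,\zeta_b)],\qquad \zeta=(z_1,\bar z_1,\dots,z_k,\bar z_k).
\end{equation}

The $p_j$ are also orthogonal with respect to $W_4$. Let $H_j$ be their squared norms. The recurrence $zp_j=p_{j+1}+\tau jp_{j-1}$ shows that $G(p_i,p_j)=0$ unless $|i-j|=1$, and that
\[
G(p_j,p_{j+1})=2(1-\tau)H_{j+1}=8c_4\gamma_j .
\]
The last equality is checked from the values of $H_{j+1}$ in the three cases, namely
\[
\pi\sqrt{1-\tau^2}\,(j+1)!,\qquad \frac{\pi(j+1)!}{(L-1)(L-2)(L)_j},\qquad\frac{\pi(j+1)!\,(M-j-1)!}{(M+1)!}.
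\]
Since $\gamma_j\theta_j=\gamma_{j+1}\theta_{j+2}$, it follows that $G(q_l,p_{j+1})=8c_4\gamma_l\delta_{lj}$ for even $l$ and $j$. Hence $\kappa_G=\kappa/(8c_4)$.

In \eqref{eq:quat}, subtract row and column $z_j$ from row and column $\bar z_j$. This extracts a factor $\bar z_j-z_j$, and $(z_j-\bar z_j)(\bar z_j-z_j)=4y_j^2$. Thus
\[
\lim_{y\to0}\frac{\rho_k[\cQ_m]}{y_1^2\cdots y_k^2}=\prod_{j=1}^k\frac{W_4(x_j)}{2c_4}\cdot\Pf_k[\kappa].
\]
On the real axis $W_4=w^2/\phi$. Comparison with \eqref{eq:evenPf} proves (ii) and completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
For an orthogonal ensemble with an even classical weight, take $\Omega=R_1$ and let $p_k$ be the orthogonal polynomials for $\phi w^2$. The same computation then gives \eqref{eq:FR} and \eqref{eq:BF}. In the non-symmetric ensembles the non-real eigenvalues change the polynomials $p_k$ and the norms $h_k$, but they leave \eqref{eq:tri} and Proposition~\ref{prop:input}(b) intact.
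\end{rem}

\section{Gap probabilities}\label{sec:gap}

Let $E_n(k;J)$ be the probability that exactly $k$ real eigenvalues of $X_n$ lie in $J$.

\begin{thm}\label{thm:gap}
Write $n=2m+\mu$ with $\mu\in\{0,1\}$. For $J=(-s,s)$,
\[
\sum_k\bigl(E_n(2k+\mu-1;J)+E_n(2k+\mu;J)\bigr)z^k
=\det\left[\delta_{ij}+\frac{z-1}{\sqrt{h_ih_j}}\int_J\phi w^2p_ip_j\right]_{i,j=\mu,\mu+2,\dots,\mu+2m-2}.
\]
For $J=(s,\omega)$,
\[
\sum_{k,j}E_n(j;J)\bigl(E_{n+1}(2k-j;J)+E_{n+1}(2k+1-j;J)\bigr)z^k=\det\bigl(1+(z-1)K_n\bigr)_{L^2(J)}.
\]
Each left side is the generating function of a sum of independent Bernoulli variables.
\end{thm}

\begin{proof}
The set $\even|\cR_n|$ has $k$ points in $(0,s)$ exactly when $\cR_n$ has $2k+\mu-1$ or $2k+\mu$ points in $(-s,s)$. The set $\even(\cR_n\cup\cR_{n+1})$ has $k$ points in $(s,\omega)$ exactly when the union has $2k$ or $2k+1$ points there. Apply Theorem~\ref{thm:main}. The kernels are symmetric, so the counts are Bernoulli sums \cite{HKPV}.
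\end{proof}

These counts therefore obey a local limit theorem whenever their variance diverges; compare \cite{FL}. As a check, take the Jacobi case with $L=n=4$ and $s=1$. The coefficient of $z^2$ in the first formula is $2048/24255$. This agrees with the probability that all four eigenvalues are real, as tabulated in \cite{FIK}.

Since Theorem~\ref{thm:sign} identifies whole processes, it also gives information about sets that are not intervals.

\begin{cor}\label{cor:bound}
Let $\mathcal X$ be the jump set of a Pfaffian sign field. Let $f\ge0$ be bounded and measurable, with $f-1$ of compact support. Then
\[
\Bigl(\E\prod_{x\in\mathcal X}f(x)\Bigr)^2\le\det\bigl(1+(f^2-1)S\bigr).
\]
In particular, $\PP(\mathcal X\cap J=\emptyset)^2\le\det(1-S)_{L^2(J)}$ for every relatively compact Borel set $J$.
\end{cor}

\begin{proof}
Randomize the overall sign, so that $a=0$, and let $\eta$ be the product of two independent copies. The left side is the expectation of $\prod_{\down\eta}f\cdot\prod_{\down(-\eta)}f$. By Theorem~\ref{thm:sign}(a), both sets are determinantal with kernel $S$. Apply the Cauchy--Schwarz inequality.
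\end{proof}

\section{Circular and stationary ensembles}\label{sec:circ}

\subsection{The spherical ensemble}
For $n=M$ the Cauchy matrix has the law of $G^{-1}G'$, with $G,G'$ independent real Ginibre matrices. The law of its real eigenvalues $x=\tan\vartheta$ is invariant under rotation of $\vartheta$ modulo $\pi$. This ensemble plays the part of the COE. As in Dyson's theorem, the two superposed matrices have the same order.

\begin{thm}\label{thm:circ}
In the Cauchy case, $\alt(\cR_M\cup\cR_M)$ is determinantal with kernel $K_M$. In the variable $\vartheta$ this kernel is $\cos^{M-1}(\vartheta-\vartheta')/B_M$. Both $\even|\cR_M|$ and $\odd|\cR_M|$ are determinantal, and
\[
\bigl|\alt(\cR_M\cup\cR_M)\bigr|\ \eqd\ \even|\cR_M|\,\cup\,\odd|\cR_M|.
\]
\end{thm}

\begin{proof}
We show that $S_M=\tilde K_M$. By \eqref{eq:tri}, $u_{M-1}'=\gamma_{M-2}v_{M-2}$. For even $M$ this gives $u_{M-1}=\gamma_{M-2}V_{M-2}$, and \eqref{eq:Seven} applies.

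For odd $M$, a beta integral gives $\theta_{M-1}=\frac12$. If $M\ge3$, then \eqref{eq:V} and \eqref{eq:Seven} give $a_{M-1}'=\gamma_{M-2}v_{M-2}=u_{M-1}'$. Both $a_{M-1}$ and $u_{M-1}$ tend to $1$ at infinity, so they are equal. For $M=1$ both equal $1$. Now \eqref{eq:Sodd} applies.

The first claim is Theorem~\ref{thm:sign}(a) for the data $(I_M,0)$. The angular form follows from $\sum_{k<M}(xy)^k/h_k=(1+xy)^{M-1}/B_M$. Theorem~\ref{thm:sign}(b) gives the kernels $K_M^\pm$ for the two classes of absolute values. The last identity follows as in Corollary~\ref{cor:main}.
\end{proof}

\subsection{Gaussian power series}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
The real zeros of $f$ are almost surely simple, so they are the jumps of $\sgn f$. The odd moments of $\sgn f$ vanish. Matsumoto and Shirai \cite{MS} proved that, for $-1<x_1<\dots<x_{2k}<1$,
\[
\E\prod_i\sgn f(x_i)=\Pf\left[\frac2\pi\arcsin\frac{\sqrt{(1-x_i^2)(1-x_j^2)}}{1-x_ix_j}\right]_{i<j}.
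\]
Since $(1-x^2)(1-y^2)+(y-x)^2=(1-xy)^2$, the field $\sgn f$ is Pfaffian with
\[
a=0,\qquad I(x,y)=-\frac2\pi\arcsin\frac{y-x}{1-xy},\qquad S(x,y)=\sqrt{\frac{1-x^2}{1-y^2}}\;\frac1{\pi(1-xy)}.
\]
The square root is a conjugation by an even function and may be dropped. Parts (a) and (b) of Theorem~\ref{thm:sign} give the stated kernels.
\end{proof}

In the variable $\operatorname{artanh}x$, the first process of Theorem~\ref{thm:zeros} is stationary with kernel $1/(\pi\cosh(s-t))$. The Fredholm determinants of this kernel and of its even and odd parts appear in the persistence problem \cite{PS,Do,FTZ}. They are thus gap probabilities of determinantal processes built from the zeros themselves.

\subsection{Annihilating Brownian motions}
Let $\mathcal A_t$ be the positions at time $t$ of annihilating standard Brownian motions under the maximal entrance law. Let $\sigma$ change sign at each particle and carry a fair overall sign. By \cite{TZ}, $\sigma$ is Pfaffian with $a=0$ and $I(x,y)=-\erf\bigl((y-x)/(2\sqrt t)\bigr)$. Theorem~\ref{thm:sign} gives the following.

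\begin{cor}
The process $\alt(\mathcal A_t\cup\mathcal A_t)$ is determinantal with the Gaussian kernel
\[
S(x,y)=\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}} .
\]
The two classes of alternate points of $|\mathcal A_t|$ are determinantal with kernels $S(x,y)\pm S(x,-y)$.
\end{cor}

At $t=\frac12$ this kernel is the limit of $K_n$ for $\tau=0$, in agreement with the known identification of $\mathcal A_{1/2}$ with the bulk real eigenvalues of the real Ginibre ensemble \cite{BS,TZ}.

\end{document}
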